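# Quantum Approximate Optimization Algorithm at Arbitrary Total Angle and Equivalence to Quantum Annealing

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum approximate optimization algorithm (QAOA) can imitate quantum annealing, but standard Trotter bounds require its depth $p$ to grow with the problem size $n$. For the Sherrington–Kirkpatrick (SK) model, Boulebnane, Sud, Shaydulin and Pistoia proved that the disorder-averaged energy densities of the two algorithms differ by $O(1/p)$ uniformly in $n$, provided the cost schedule stays below a small absolute constant. We remove this restriction. We also reduce the error to $O(1/p^2)$ with explicit angles when the cost schedule is nonnegative. For an arbitrary integrable schedule of total cost angle $\Gamma$, we construct angles with error $\exp(O(\Gamma^2)-\Omega(\log^2p))$, so that $\Gamma$ may grow as $\log p$. The bounds hold in mean square over instances at every $n$, for the energy density and for local observables, on Gaussian Ising spin glasses of bounded order and bounded variance per site. The proof rests on a Lieb–Robinson-type estimate that holds for dense random couplings, in pure states, at all times. As a consequence, annealing with any fixed schedule has a thermodynamic limit on mixed spin models and inherits the overlap-gap limitation of constant-depth QAOA.

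## I. Introduction

QAOA [2] and quantum annealing [3] both steer a uniform superposition using a cost Hamiltonian and a transverse field. Annealing applies the two simultaneously, and QAOA alternates between them. At fixed size, fast alternation reproduces annealing. For optimization, the relevant question is whether a number of layers *independent of the size* suffices.

Boulebnane, Sud, Shaydulin and Pistoia [1] answered this question for the SK model in a perturbative regime. They expand the disorder-averaged energy around zero cost angles, and their proof of convergence requires the maximum $\gamma_{\max}$ of the cost schedule to lie below a small absolute constant. Longer anneals are excluded, although their numerical results suggest that the equivalence persists there.

In this work we prove the equivalence for schedules of any size (Theorem III.1). The theorem of Ref. [1] is strengthened as follows.

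| | Ref. [1] | This work |
|---|---|---|
| Total cost angle $\Gamma$ | below a small constant | any constant, and up to order $\log p$ with suitable angles |
| Error at a fixed schedule | $O(1/p)$ | $O(1/p)$ with the same angles; $O(1/p^2)$ or $e^{-\Omega(\log^2p)}$ with other angles |
| Schedule | bounded, $\gamma$ Lipschitz | any integrable schedule, for the last rate |
| Individual instances | as $n\to\infty$ | mean square at every $n$ |
| Observables | energy density | energy density and local observables |
| Models | Gaussian SK | SK, mixed spin models, $\pm1$ couplings, any interaction hypergraph |

We also prove that the sampled energy density has variance $O(1/n)$ at any total angle, uniformly in the depth (Proposition III.2).

### A. Summary of technical results

We compare the two algorithms directly at finite $n$. The effect of a discretization error on a later measurement is a commutator, which we expand over walks on the interaction hypergraph. Taking absolute values in this expansion would lose a factor $\sqrt n$ per step on the SK model. Instead, we arrange the expansion so that the sensitivity of a walk's amplitude to any one coupling is $O(\Gamma)$, *whatever the length of the walk*. The random signs then reduce the sum over walks to a moment of a single shifted Gaussian variable, and the series converges for every $\Gamma$.

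The faster rates come from matching iterated integrals of the schedule. We show that order $k$ can be reached with $e^{O(k)}$ pulses while at most doubling the total angle.

## II. Background and related work

**Definition II.1 (Spin glass of order $q$).** Fix $q\ge2$ and put $d=q-1$. The cost Hamiltonian is

$$C=\sum_eJ_eZ_e,\qquad Z_e=\prod_{j\in e}Z_j,$$

where $e$ ranges over nonempty subsets of $[n]$ of size at most $q$. The couplings $J_e$ are independent and symmetrically distributed, and there are numbers $s_e\ge0$ such that

$$\mathbb E J_e^{2r}\le(2r-1)!!\,s_e^{2r}\quad(r\ge1),\qquad \sum_{e\ni j}s_e^2\le1\quad(j\in[n]).\tag{1}$$

The model is *Gaussian* if $J_e\sim\mathcal N(0,s_e^2)$.

The SK model is the Gaussian model with $s_e^2=1/n$ on pairs and $s_e=0$ otherwise. Random couplings $\pm1/\sqrt D$ on any graph of maximum degree $D$ also satisfy (1).

### A. Quantum annealing

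A *schedule* $u=(\gamma,\beta)$ is a pair of integrable real functions on an interval, by default $[0,1]$. Its propagator $U(t,s)$ is generated by

$$H(t)=\gamma(t)C+\beta(t)B,\qquad B=\sum_jX_j.$$

We write $U=U(1,0)$, and $\langle O\rangle_u$ for the expectation of $O$ in the state $U|+\rangle^{\otimes n}$. The *total cost angle* and the *length* of $u$ are

$$\Gamma(u)=\int|\gamma|,\qquad T(u)=\int(|\gamma|+|\beta|).$$

Schedules independent of $n$ correspond to "linear-time" annealing in the terminology of Ref. [1].

### B. The quantum approximate optimization algorithm

The $p$-layer QAOA state is

$$e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}|+\rangle^{\otimes n}.$$

A *pulse* is a constant schedule in which one of the two controls vanishes. A QAOA circuit is therefore a schedule made of $2p$ pulses. Conversely, any sequence of at most $p$ pulses is a $p$-layer circuit with some angles equal to zero.

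### C. Connection between QAOA and quantum annealing

The connection at fixed $n$ goes back to Ref. [2]. The closest earlier result, and to our knowledge the strongest one uniform in $n$ for a dense spin glass, is the theorem of Ref. [1].

Much is known about QAOA at fixed depth. Its limiting energy was computed in Refs. [4,5], and recent work gives finite-size bounds [6] and a full $1/n$ expansion [7]. A recent preprint [8] proves that suitable angles approach the SK ground-state energy when $n\to\infty$ is taken before $p\to\infty$. These statements take $n$ large at each fixed depth. A comparison with continuous evolution needs estimates that are uniform in both parameters.

Our walk expansion adapts the Lieb–Robinson method [9]. Disorder averaging was combined with operator-growth expansions at infinite temperature in Ref. [10]. Ref. [11] bounds Gaussian averages of commutator expansions by classical counterparts to study the SYK model at high temperature. Matching iterated integrals is standard in rough path theory [12], and correcting errors by group commutators is the idea behind the Solovay–Kitaev construction [13]. Optimizing over the order of a product formula follows Ref. [14].

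## III. Results

### A. Equivalence between annealing and QAOA at arbitrary total angle

Let $\mathcal O$ consist of $C/n$ and all operators $Q/w$, where $Q$ is a Pauli string acting on $w\ge1$ qubits. Define

$$\delta_n(u,u')=\max_{O\in\mathcal O}\Big(\mathbb E\,\big|\langle O\rangle_u-\langle O\rangle_{u'}\big|^2\Big)^{1/2}.$$

Both schedules act on the same instance. In particular, $\delta_n$ bounds the difference of disorder-averaged energy densities studied in Ref. [1]. Throughout, $K$ denotes a constant depending only on $q$.

**Theorem III.1 (Equivalence at arbitrary total angle).** Let $u=(\gamma,\beta)$ have total cost angle $\Gamma$ and length $T$. In each case below, the $p$-layer circuit $u_p$ depends only on $u$ and $p$, and the bound holds for every $n$ and every spin glass of order $q$.

**(a) The angles of Ref. [1].** Suppose $|\gamma|\le\gamma_{\max}$, $|\beta|\le\beta_{\max}$, and $\gamma$ is $M$-Lipschitz. With $\tau=1/(p+\frac12)$, take

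$$\gamma_t=\frac{\gamma((t-1)\tau)}{p+1},\qquad\beta_t=\int_{(t-1)\tau}^{t\tau}\beta.$$

Then, for all $p\ge1$ and with no restriction on $\gamma_{\max}$,

$$\delta_n(u,u_p)\le K\,e^{577d^2\gamma_{\max}^2}\;\frac{(1+\gamma_{\max}+\beta_{\max})^2+M}{p}.$$

**(b) Second order.** Suppose $\gamma\ge0$, and let $\bar\beta(s)=\int_0^s\beta$. Cut $[0,1]$ into consecutive intervals $I_1,\dots,I_p$ on each of which $u$ has length $T/p$. By the mean value theorem, choose $s_t\in I_t$ with $\int_{I_t}\gamma\bar\beta=\bar\beta(s_t)\int_{I_t}\gamma$. Put $s_{p+1}=1$ and take

$$\gamma_t=\int_{I_t}\gamma,\qquad\beta_t=\int_{s_t}^{s_{t+1}}\beta.$$

Then, for all $p\ge1$,

$$\delta_n(u,u_p)\le K\,e^{65d^2\Gamma^2}\,\frac{T^3}{p^2}.$$

**(c) Superpolynomial convergence.** For any $u$ and any $p\ge\max(K,T^8)$, there are angles with $\sum_t|\gamma_t|\le2\Gamma$ such that

$$\delta_n(u,u_p)\le\exp\big(256\,d^2\Gamma^2-c\log^2p\big),$$

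where $c>0$ is an absolute constant.

Part (a) with $d=1$ contains the error bound of Ref. [1] without its smallness hypothesis. Part (b) shows that the rate $1/p$ can be improved by choosing the angles differently, with no extra layers and no smoothness assumption. In part (c) the error tends to zero even when $\Gamma$ is a small multiple of $\log p$. The angles in (c) are constructed in Appendix D and generally have both signs.

**Proposition III.2 (Concentration).** Consider a Gaussian model and any schedule $u$ of total cost angle $\Gamma$, continuous or pulsed. Let $z$ be the string measured at the end. Over the instance and the measurement jointly,

$$\operatorname{Var}\big(C(z)/n\big)\le K\,e^{113d^2\Gamma^2}/n.$$

The equivalence therefore also applies to the energy density of a single sample.

### B. Thermodynamic limit and limitations of quantum annealing

The mixed spin model of Ref. [5] is

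$$C(z)=\sum_{r\le q}c_r\sum_{i_1,\dots,i_r=1}^nJ_{i_1\dots i_r}z_{i_1}\cdots z_{i_r},\qquad J_{i_1\dots i_r}\sim\mathcal N(0,n^{1-r})\ \text{independently}.$$

The pure model has $c_q=1$ and all other $c_r=0$. We use two results of Basso, Gamarnik, Mei and Zhou [5, Theorems 1 and 4].

1. For fixed depth and angles, the mean QAOA energy density has a limit as $n\to\infty$.
2. For the pure model with even $q\ge4$, this limit is at most a constant $\eta_{\rm OGP}$ that is independent of depth and angles. This constant is strictly below the limiting optimum $\eta_{\rm OPT}$ of $C/n$.

**Corollary III.3.** For every mixed spin model and every schedule $u$, the limit $\nu(u)=\lim_n\mathbb E\langle C/n\rangle_u$ exists. With $u_p$ as in Theorem III.1(c),

$$\nu(u)=\lim_{p\to\infty}\lim_{n\to\infty}\mathbb E\langle C/n\rangle_{u_p}.$$

The sampled energy density converges in probability to $\nu(u)$. For the pure model with even $q\ge4$, every schedule satisfies $|\nu(u)|\le\eta_{\rm OGP}<\eta_{\rm OPT}$.

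*Proof.* Collect equal monomials. The constant term affects only a phase, has mean zero, and contributes $o(1)$ to $C/n$ in $L^2$. The other coefficients are independent Gaussians with $\sum_{e\ni j}s_e^2\le\sum_rrc_r^2$. A fixed rescaling of $C$ and $\gamma$ therefore gives (1).

By Theorem III.1(c), $\mathbb E\langle C/n\rangle_{u_p}\to\mathbb E\langle C/n\rangle_u$ uniformly in $n$. Together with the first quoted result, this gives existence and the exchange of limits. Proposition III.2 gives convergence in probability. The second quoted result gives $\nu(u)\le\eta_{\rm OGP}$, and the symmetry $(J,\gamma)\mapsto(-J,-\gamma)$ gives the lower bound. ∎

Overlap-gap obstructions for stable quantum algorithms on quantum spin Hamiltonians were obtained by a different method in Ref. [15].

### C. Technical overview

Operator-norm Trotter bounds [16] involve extensive commutators, so they require a depth that grows with $n$. The usual Lieb–Robinson bound does not remove this growth, because its exponent contains $\sum_{e\ni j}|J_e|$, which is of order $\sqrt n$ for SK.

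To see what replaces it, consider $\sum_{e\ni j}J_eF_e(J)$ with $|F_e|\le1$. If the $F_e$ were constants, the root mean square of this sum would be at most one. If they depend on $J$ with derivatives of size $L$, Gaussian integration by parts adds terms of size $L\sum_{e\ni j}s_e^2\le L$. Appendix A extends this to walks of $m$ steps, with the bound $(2L+\sqrt{2m})^m$.

Time ordering supplies a factor $O(\Gamma)^m/m!$. If $L$ grew linearly with $m$, the series would converge only for small $\Gamma$. Appendix B keeps $L=O(\Gamma)$ by absorbing the precession of each spin in its local field into a unitary propagator. Successive steps of a walk then occupy disjoint time intervals.

Appendix C converts this estimate into a comparison of two schedules. Appendix D constructs the pulses, and Appendix E proves Theorem III.1 and Proposition III.2.

### D. Improved compilation of quantum annealing

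**Corollary III.4.** For any schedule and $0<\varepsilon<1$, annealing on the SK model can be reproduced with $\delta_n\le\varepsilon$ by a circuit of one- and two-qubit gates of depth

$$O(n)\cdot\max\Big\{T^8,\ \exp O\big(\Gamma+\sqrt{\log(1/\varepsilon)}\big)\Big\}.$$

*Proof.* Solve the bound of Theorem III.1(c) for $p$. An edge colouring of the complete graph implements each layer in depth $O(n)$. ∎

The corresponding bound in Ref. [1] is $O(n/\varepsilon)$, for small $\gamma_{\max}$ only.

## IV. Discussion

On the spin glasses considered here, every annealing schedule of bounded length is reproduced by QAOA at a depth independent of the problem size. The threshold on $\gamma_{\max}$ in Ref. [1] thus marks no breakdown of the equivalence.

Three limitations remain. First, we do not reach the regime $\Gamma=\Theta(p)$ conjectured for optimized QAOA angles and explored numerically in Ref. [1]. We do not know whether the factor $e^{O(\Gamma^2)}$ can be reduced. Second, we have not optimized the constants. Those in part (c) are far too large for practical use, whereas the angles in part (b) are simple to compute. Third, we compare the energy and local observables, and make no claim about the fidelity of the full states.

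## References

1. S. Boulebnane, J. Sud, R. Shaydulin, M. Pistoia, *Quantum approximate optimization algorithm in finite size and large depth and equivalence to quantum annealing*, arXiv:2503.09563.
2. E. Farhi, J. Goldstone, S. Gutmann, arXiv:1411.4028.
3. T. Kadowaki, H. Nishimori, Phys. Rev. E **58**, 5355 (1998); E. Farhi, J. Goldstone, S. Gutmann, M. Sipser, arXiv:quant-ph/0001106.
4. E. Farhi, J. Goldstone, S. Gutmann, L. Zhou, Quantum **6**, 759 (2022).
5. J. Basso, D. Gamarnik, S. Mei, L. Zhou, FOCS 2022, arXiv:2204.10306.
6. S. Boulebnane, A. Khan, P. Subrahmanya, D. Herman, E. Farhi, B. Villalonga, R. Shaydulin, arXiv:2609.40309.
7. A. Khan, S. Boulebnane, J. Larson, R. Shaydulin, arXiv:2612.19258.
8. OpenAI, *QAOA attains the SK ground-state energy in the thermodynamic-first limit*, preprint, September 25, 2026.
9. E. Lieb, D. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. Hastings, T. Koma, Commun. Math. Phys. **265**, 781 (2006).
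10. C.-F. Chen, A. Lucas, Commun. Math. Phys. **385**, 1273 (2021); A. Lucas, J. Math. Phys. **61**, 081901 (2020).
11. Y. Cai, Y. Zhan, A. Zlokapa, arXiv:2610.05953.
12. P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths* (Cambridge, 2010), Chapter 7.
13. C. Dawson, M. Nielsen, Quantum Inf. Comput. **6**, 81 (2006).
14. D. Berry, G. Ahokas, R. Cleve, B. Sanders, Commun. Math. Phys. **270**, 359 (2007).
15. E. Anschuetz, arXiv:2505.00087.
16. A. Childs, Y. Su, M. Tran, N. Wiebe, S. Zhu, Phys. Rev. X **11**, 011020 (2021).
17. K.-T. Chen, Ann. of Math. **65**, 163 (1957).
18. C. Reutenauer, *Free Lie Algebras* (Oxford, 1993), Chapter 1.

## Appendix A: Disorder averages of sums over trees

For a random vector $F$, write $\|F\|_{L^2}=(\mathbb E\|F\|^2)^{1/2}$. The symbols $g$ and $g_e$ denote independent standard Gaussian variables.

**Definition A.1 (Type).** A smooth function $F(J)$ with values in a finite-dimensional normed space has *type* $(a,L)$ if

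$$\|\partial_SF(J)\|\le aL^{|S|},\qquad\partial_S=\prod_{e\in S}\frac{\partial}{\partial J_e},$$

for all $J$ and all sets $S$ of distinct hyperedges, including the empty set.

By the Leibniz rule, a product of functions of types $(a,L)$ and $(a',L')$ has type $(aa',L+L')$.

Suppose a Hermitian generator is affine in $J$, and the coefficient of each $J_e$ has norm at most $\kappa|\gamma(t)|$. Then its propagator over $[s,t]$ has type $(1,\kappa\int_s^t|\gamma|)$. Indeed, by Duhamel's formula, $\partial_S$ of the propagator is a sum of $|S|!$ time-ordered integrals. Each has $|S|$ insertions separated by unitaries, so its norm is at most $(\kappa\int_s^t|\gamma|)^{|S|}/|S|!$.

**Definition A.2 (Tree sum).** Consider a finite rooted tree whose non-root nodes are labelled by hyperedges. It has *branching* $(b_1,\dots,b_m)$ if, among the children of any node of depth $i-1$,

- each label occurs at most $b_i$ times, and
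- the sum of $s_e^2$ over the children is at most $b_i$.

For a node $P$, let $J_P$ be the product of the couplings labelling the path from the root to $P$. A *tree sum* is an expression $\sum_PJ_PF_P(J)$ over the nodes of depth $m$, with every $F_P$ of type $(a,L)$. Its *depth* is $m$, its *rate* is $L$, and its *weight* is $ab_1\cdots b_m$.

Labels may repeat along a path, and $F_P$ may depend on all couplings.

**Lemma A.3.** A tree sum $\mathcal T$ with values in a Hilbert space, of depth $m$, rate $L$ and weight $w$, satisfies

$$\|\mathcal T\|_{L^2}\le w\,\|(g+2L)^m\|_{L^2}.$$

*Proof.* Expand

$$\mathbb E\|\mathcal T\|^2=\sum_{P,P'}\mathbb E[J_PJ_{P'}G],\qquad G=\langle F_P,F_{P'}\rangle.$$

The function $G$ has type $(a^2,2L)$. Fix $P,P'$, write $J_PJ_{P'}=\prod_eJ_e^{k_e}$, and let $S=\{e:k_e\text{ odd}\}$.

By independence and symmetry, we may replace $G$ by its odd part in each variable of $S$. This odd part is $2^{-|S|}$ times the integral of $\partial_SG$ from $-J_e$ to $J_e$ in each of those variables. Its modulus is thus at most $a^2\prod_{e\in S}2L|J_e|$, and

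$$\big|\mathbb E[J_PJ_{P'}G]\big|\le a^2\prod_{e\notin S}\mathbb EJ_e^{k_e}\prod_{e\in S}2L\,\mathbb EJ_e^{k_e+1}.$$

By (1), the factor for $e$ is at most $\mathbb E(s_eg)^{k_e}$ when $k_e$ is even. When $k_e$ is odd, it is at most

$$2L\,k_e!!\,s_e^{k_e+1}=k_e\,(2Ls_e^2)\,\mathbb E(s_eg)^{k_e-1}.$$

In both cases the bound is one term of the binomial expansion of $\mathbb E(s_eg+2Ls_e^2)^{k_e}$, all of whose terms are nonnegative. List the labels of $P$ and then those of $P'$ as $e_1,\dots,e_{2m}$. We obtain

$$\big|\mathbb E[J_PJ_{P'}G]\big|\le a^2\,\mathbb E\prod_{i=1}^{2m}\big(s_{e_i}g_{e_i}+2Ls_{e_i}^2\big)
=a^2\sum_\pi\ \prod_{\{i<i'\}\in\pi}s_{e_i}^2\mathbf 1[e_i=e_{i'}]\prod_{i\text{ unmatched}}2Ls_{e_i}^2.$$

The equality is Wick's formula, with $\pi$ ranging over partial matchings of $\{1,\dots,2m\}$.

Fix $\pi$ and sum over the nodes, starting from position $2m$ and moving backwards. At the later position of a matched pair the label is prescribed, and the first branching condition applies. Every other position carries a factor $s_e^2$, and the second condition applies. In either case, a position at depth $i$ costs at most $b_i$. Hence

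$$\mathbb E\|\mathcal T\|^2\le w^2\sum_\pi(2L)^{\#\text{unmatched}}=w^2\,\mathbb E(g+2L)^{2m}.\qquad∎$$

## Appendix B: Propagation of errors at arbitrary total angle

Let $\mathcal H$ be the $n$-qubit space. We regard $\sigma_j=(X_j,Y_j,Z_j)^{\mathsf T}$ as a column of operators, that is, a map $\mathcal H\to\mathbb C^3\otimes\mathcal H$ with the operator norm. Thus $\|\sigma_j\|=\sqrt3$. Commutators with columns are taken componentwise.

**Proposition B.1 (Propagation bound).** Let $W(J)$ be an operator on $\mathcal H$. Suppose that for every site $v$,

$$[\sigma_v,W]=\sum_\omega\mathcal T_{v,\omega}$$

is a finite sum of tree sums of depth at most $r$ and rate $L_0$. Suppose that their depths, branchings and types do not depend on $v$, and that their weights add up to $a$.

Let $U$ be the propagator of a schedule of total cost angle $\Gamma$, and let $\varphi(J)$ be a vector of type $(1,L_1)$. Put $\lambda=8d\Gamma$ and $L=4\Gamma+L_0+L_1$. Then for every $O\in\mathcal O$,

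$$\big\|[O,UWU^\dagger]\varphi\big\|_{L^2}\le\sqrt2\,a\,e^{\lambda L+\lambda^2/4}\big(2L+\lambda+\sqrt{2r+2}\big)^{r+1}.$$

*Proof.* **Step 1: equation of motion.** Let $h_j=\sum_{e\ni j}J_eZ_{e\setminus j}$. The Pauli relations give

$$i[H,\sigma_j]=2(\gamma h_jR_z+\beta R_x)\sigma_j,\qquad
R_z=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\quad
R_x=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}.$$

Put $W_t=U(t,0)WU(t,0)^\dagger$ and $D_j(t)=[\sigma_j,W_t]$. The Jacobi identity gives $\dot D_j=[\,i[H,\sigma_j],W_t]-i[H,D_j]$. Since $[h_j\sigma_j,W_t]=h_jD_j+[h_j,W_t]\sigma_j$,

$$\dot D_j=-iH_jD_j+iD_jH+2\gamma R_z[h_j,W_t]\sigma_j,\tag{B1}$$

where

$$H_j=1\otimes H+2i\gamma R_z\otimes h_j+2i\beta R_x\otimes1.$$

The operator $H_j$ is Hermitian, and the coefficient of each $J_e$ in it has norm at most $3|\gamma|$. Let $V_j(t,s)$ be its propagator. The linear map on columns

$$\mathcal V_j(t,s):D\mapsto V_j(t,s)\,D\,U(t,s)^\dagger$$

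then has type $(1,4\int_s^t|\gamma|)$.

The Leibniz rule for commutators gives

$$R_z[h_j,W_t]\sigma_j=\sum_{e\ni j}\ \sum_{l\in e\setminus j}J_e\,\Phi_{j,e,l}\big(D_l(t)\big),$$

$$\Phi_{j,e,l}(D)=\big(-Z'D^zZ''Y_j,\ \ Z'D^zZ''X_j,\ \ 0\big)^{\mathsf T}.$$

Here $D^z$ is the third component of $D$, and $Z'$ and $Z''$ are the products of $Z$ over the sites of $e\setminus j$ below and above $l$. The map $\Phi_{j,e,l}$ is independent of $J$ and has norm at most $\sqrt2$.

**Step 2: walk expansion.** Iterating Duhamel's formula for (B1) gives $D_j(1)=\sum_{m\ge0}D_j^{(m)}$, where

$$D_j^{(m)}=2^m\sum_{\text{walks}}J_{e_1}\cdots J_{e_m}\int_{1>t_1>\dots>t_m>0}\mathcal V_{j_0}(1,t_1)\,\Phi_1\,\mathcal V_{j_1}(t_1,t_2)\cdots\Phi_m\,\mathcal V_{j_m}(t_m,0)\,[\sigma_{j_m},W]\ \prod_i\gamma(t_i)\,dt_i.$$

A walk starts at $j_0=j$ and successively chooses $e_i\ni j_{i-1}$ and $j_i\in e_i\setminus j_{i-1}$. We have abbreviated $\Phi_i=\Phi_{j_{i-1},e_i,j_i}$. For fixed $J$, the remainder after $m$ iterations is $O(\text{const}^m/m!)$, so the series converges.

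The walks form a tree with branching $(d,\dots,d)$. The time intervals of the factors $\mathcal V$ are disjoint. Hence the integrated product of maps, including the factor $2^m$, has type

$$\left(\frac{(2\sqrt2\,\Gamma)^m}{m!},\ 4\Gamma\right).$$

The second entry is independent of $m$.

Attach the tree of $\mathcal T_{j_m,\omega}$ at the end of each walk. For each $\omega$ this produces a tree sum for the corresponding part of $D_j^{(m)}\varphi$. It has rate $L$, depth $m+r_\omega$ and weight $a_\omega x^m/m!$. Here $x=2\sqrt2\,d\Gamma$, and $r_\omega$ and $a_\omega$ are the depth and weight of $\mathcal T_{v,\omega}$.

**Step 3: observables.** If $O=Q/w$, then $[O,W_1]$ is an average of $w$ terms. Each is a component of some $D_j(1)$, multiplied on both sides by Pauli strings. If $O=C/n$, then

$$[O,W_1]=\frac1n\sum_j\ \sum_{e\ni j}J_e\,Z_{\{l\in e:\,l<j\}}\,D_j^z(1)\,Z_{\{l\in e:\,l>j\}}.$$

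This is an average of $n$ terms, each of which adds one level of branching $1$ at the top of the tree. In both cases, Lemma A.3 and the triangle inequality give

$$\|[O,W_1]\varphi\|_{L^2}\le a\max_{0\le k\le r+1}\ \sum_{m\ge0}\frac{x^m}{m!}\,\|(g+2L)^{m+k}\|_{L^2}.$$

**Step 4: summation.** Apply Cauchy–Schwarz with weights $2^{-m}$, and use $(m!)^{-2}\le4^m/(2m)!$ and $8x^2=\lambda^2$. The square of the last sum is at most

$$2\,\mathbb E\big[(g+2L)^{2k}\cosh\big(\lambda(g+2L)\big)\big].$$

Shifting the Gaussian and using $(\mathbb Eg^{2k})^{1/2k}\le\sqrt{2k}$ for $k\ge1$,

$$\mathbb E\big[(g+2L)^{2k}e^{\pm\lambda(g+2L)}\big]=e^{\pm2\lambda L+\lambda^2/2}\,\mathbb E(g+2L\pm\lambda)^{2k}\le e^{2\lambda L+\lambda^2/2}\big(2L+\lambda+\sqrt{2k}\big)^{2k}.$$

Taking square roots and using $k\le r+1$ proves the claim. ∎

The next lemma supplies the hypothesis of Proposition B.1. Introduce two letters $\mathsf x,\mathsf y$, and put $\mathcal L_{\mathsf x}=i[C,\cdot\,]$ and $\mathcal L_{\mathsf y}=i[B,\cdot\,]$.

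**Lemma B.2 (Nested commutators).** For a word $w=w_1\cdots w_r$, the column $\mathcal L_{w_r}\cdots\mathcal L_{w_1}\sigma_v$ is a tree sum of depth at most $r$, rate $0$ and weight $\sqrt3\,(2d)^rr!$. Its depth, branching and type do not depend on $v$.

*Proof.* Before the $i$-th commutator is taken, each term is a monomial in $J$ times a constant column supported on at most $1+(i-1)d\le id$ sites.

The map $\mathcal L_{\mathsf y}$ does not enlarge this support and multiplies the norm by at most $2id$. The map $\mathcal L_{\mathsf x}$ creates one child for each hyperedge meeting the support. By (1), this new level has branching $id$, and the norm grows by a factor of at most $2$.

In either case the weight is multiplied by $2id$. The initial weight is $\sqrt3$. ∎

## Appendix C: Comparison of two schedules

Write $u_{\mathsf x}=\gamma$ and $u_{\mathsf y}=\beta$. The *signature* of $u$ is the noncommutative formal series

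$$\operatorname{Sig}(u)=1+\sum_{r\ge1}\sum_{|w|=r}w\int_{t_1>\dots>t_r}u_{w_1}(t_1)\cdots u_{w_r}(t_r)\,dt.$$

It is the time-ordered exponential of $\gamma\mathsf x+\beta\mathsf y$. Concatenation therefore multiplies signatures, with later factors on the left. The *reversed* schedule $-u(1-t)$ has the inverse signature and the inverse propagator.

Two schedules *agree to order $k$* if their signatures coincide in all degrees up to $k$. Any two schedules agree to order $0$.

**Proposition C.1.** Cut $u$ and $u'$ into consecutive, possibly empty, blocks $u_1,\dots,u_N$ and $u'_1,\dots,u'_N$. Suppose $u_i$ and $u_i'$ agree to order $k_i$. Let $\ell_i=T(u_i)+T(u_i')$ and $\bar\Gamma\ge\max(\Gamma(u),\Gamma(u'))$. Then

$$\delta_n(u,u')\le\sqrt6\,e^{64d^2\bar\Gamma^2}\sum_{i=1}^N\big(20d\bar\Gamma+\sqrt{2k_i+4}\big)^{k_i+2}(2d\ell_i)^{k_i+1}.$$

*Proof.* Let $U_i,U_i'$ be the block propagators and $\Gamma_i,\Gamma_i'$ their total cost angles. The states

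$$\psi_i=U_N\cdots U_{i+1}U_i'\cdots U_1'|+\rangle^{\otimes n},\qquad 0\le i\le N,$$

interpolate between the outputs of $u$ and $u'$. Fix $i$, and set $W=U_i'U_i^\dagger$ and $\widetilde U=U_N\cdots U_{i+1}$. Then $\psi_i=\widetilde UW\widetilde U^\dagger\psi_{i-1}$, so

$$\langle\psi_i,O\psi_i\rangle-\langle\psi_{i-1},O\psi_{i-1}\rangle=\big\langle\psi_i,[O,\widetilde UW\widetilde U^\dagger]\psi_{i-1}\big\rangle.\tag{C1}$$

The operator $W=W(1,0)$ is the propagator of the schedule $\hat u$ formed by the reverse of $u_i$ followed by $u_i'$. This schedule has length $\ell_i$, and its signature vanishes in degrees $1,\dots,k_i$. For any operator $F$,

$$W(t,0)^\dagger F\,W(t,0)=F+\sum_{\mathsf a\in\{\mathsf x,\mathsf y\}}\int_0^t\hat u_{\mathsf a}(s)\,W(s,0)^\dagger(\mathcal L_{\mathsf a}F)\,W(s,0)\,ds.$$

Iterate this identity $r=k_i+1$ times, starting from $F=\sigma_v$. The terms of orders $1,\dots,k_i$ are multiplied by signature coefficients of $\hat u$, so they vanish. Multiplying on the left by $W$ leaves

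$$[\sigma_v,W]=\sum_{|w|=r}\int_{t_1>\dots>t_r}\hat u_{w_1}(t_1)\cdots\hat u_{w_r}(t_r)\ W(1,t_r)\,(\mathcal L_{w_r}\cdots\mathcal L_{w_1}\sigma_v)\,W(t_r,0)\,dt.$$

The absolute values of the scalar factors, integrated and summed over $w$, give $\ell_i^r/r!$. By Lemma B.2, the hypothesis of Proposition B.1 holds with $a=\sqrt3(2d\ell_i)^r$ and $L_0=\Gamma_i+\Gamma_i'$.

The vector $\psi_{i-1}$ has type $(1,L_1)$ with $L_1=\sum_{l\ge i}\Gamma_l+\sum_{l<i}\Gamma_l'$. Hence

$$L=4\sum_{l>i}\Gamma_l+L_0+L_1\le6\bar\Gamma,\qquad\lambda\le8d\bar\Gamma.$$

It follows that $\lambda L+\lambda^2/4\le64d^2\bar\Gamma^2$ and $2L+\lambda\le20d\bar\Gamma$. Apply Proposition B.1 to (C1) and sum over $i$. ∎

## Appendix D: High-order pulse sequences with bounded total angle

The total cost angle enters the exponent in Proposition C.1, so it must stay bounded as the order grows. We use two classical facts.

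- The logarithm of a signature is a Lie series [17]. In particular, the lowest-degree part of $\operatorname{Sig}(u)-1$ is a Lie polynomial.
- A homogeneous Lie polynomial $\sum_{|w|=r}f_ww$ equals $\frac1r\sum_wf_w[w]$, where $[w]=[w_1,[w_2,\dots,w_r]]$. This is the Dynkin–Specht–Wever formula [18].

**Lemma D.1.** Let $A=10^{24}$. For every $k\ge1$, any schedule agrees to order $k$ with a sequence of at most $A^k$ pulses for which $\int|\gamma|$ and $\int|\beta|$ are each at most doubled.

*Proof.* We show by induction over powers of two that order $k$ is reached with at most $10^{12k}$ pulses, and with each total angle multiplied by at most $\Lambda_k$, where

$$\Lambda_1=1,\qquad\Lambda_{2k}=\Lambda_k+2(0.16)^k.$$

All $\Lambda_k$ are below $2$, so rounding $k$ up to a power of two gives the lemma. For $k=1$, use two pulses with angles $\int\gamma$ and $\int\beta$.

Assume the statement for $k$. If one control vanishes, a single pulse is exact. Otherwise, rescaling each control by a constant preserves agreement to any order, so we may assume $\int|\gamma|=\int|\beta|=1$.

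Work modulo degrees above $2k$, with the submultiplicative norms $\|f\|_\rho=\sum_w\rho^{|w|}|f_w|$. For a schedule of length $\ell$, the degree-$r$ part of the signature has $\|\cdot\|_1$-norm at most $\ell^r/r!$.

**Step 1: subdivision.** Cut $u$ into $N=10^{11k}$ blocks of length $2/N$. Replace each by its order-$k$ pulse sequence, of length at most $4/N$, and call the result $u'$. The signatures of corresponding blocks differ by at most $2(4/N)^{k+1}$ in $\|\cdot\|_1$.

The discrepancy $f=\operatorname{Sig}(u')\operatorname{Sig}(u)^{-1}-1$ has only degrees above $k$. Telescoping gives

$$\|f\|_1\le e^4\cdot2N(4/N)^{k+1}\cdot e^2=8e^6(4/N)^k.$$

With $\rho_0=10^{3k}$, we obtain

$$\|f\|_{\rho_0}\le\rho_0^{2k}\|f\|_1\le8e^6\,(4\cdot10^{-5k})^k\le1.$$

**Step 2: removing one degree.** Suppose the current discrepancy $f$ has only degrees at least $r$, where $k<r\le2k$, and that $\|f\|_\rho\le1$. Since $1+f$ is a signature, the degree-$r$ part of $f$ equals $\frac1r\sum_{|w|=r}f_w[w]$.

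For each such word, put $\theta_w=|f_w/r|^{1/r}\le1/\rho$. Form the nested group commutator of the pulses $e^{\pm\theta_ww_1},e^{\theta_ww_2},\dots,e^{\theta_ww_r}$. It consists of $3\cdot2^{r-1}-2$ pulses. For the appropriate sign, its signature is

$$c_w=1-\frac{f_w}{r}[w]+\text{higher degrees}.$$

We estimate $c_w$ in the norm $\|\cdot\|_{\rho/10}$. Let $\eta=\theta_w\rho/10\le0.1$. A single pulse $\mathsf g$ satisfies $\|\mathsf g-1\|\le1.06\eta$ and $\|\mathsf g^{-1}\|\le1.11$. If $\|\mathsf h-1\|\le0.11$, then $\|\mathsf h^{-1}\|\le1.13$, and the identity

$$\mathsf g\mathsf h\mathsf g^{-1}\mathsf h^{-1}-1=[\mathsf g-1,\mathsf h-1]\,\mathsf g^{-1}\mathsf h^{-1}$$

bounds the norm of its left side by $3\eta\|\mathsf h-1\|$. By induction on the nesting,

$$\|c_w-1\|_{\rho/10}\le(3\eta)^r\le(0.3)^r\rho^r|f_w|.$$

Append all these commutators to $u'$. Products of two terms of degree above $k$ vanish, so the new discrepancy is $f+\sum_w(c_w-1)$. It has only degrees above $r$, and its $\|\cdot\|_{\rho/10}$-norm is at most $0.1+0.3\le1$.

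**Step 3: counting.** Apply Step 2 for $r=k+1,\dots,2k$, starting from $\rho=\rho_0$. The result agrees with $u$ to order $2k$. We have added at most $\sum_{r\le2k}2^r\cdot3\cdot2^{r-1}\le2\cdot16^k$ pulses, each of angle at most $10^k/\rho_0=10^{-2k}$. Their total angle is at most $2(0.16)^k$. The full sequence has at most

$$10^{11k}\cdot10^{12k}+2\cdot16^k\le10^{24k}$$

pulses, which completes the induction. ∎

## Appendix E: Proof of the main theorem and concentration of energy

### 1. Proof of Theorem III.1(a)

Let $I_t=[(t-1)\tau,t\tau]$ and $\bar\gamma_t=\int_{I_t}\gamma$. Since $0\le\tau-1/(p+1)\le\tau^2/2$,

$$|\gamma_t-\bar\gamma_t|\le(\gamma_{\max}+M)\tau^2/2.$$

Split the $t$-th cost pulse into two pulses of angles $\gamma_t-\bar\gamma_t$ and $\bar\gamma_t$. The circuit is unchanged, and the resulting schedule has total cost angle at most $3\gamma_{\max}$. Pair the blocks as follows.

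| Block of $u$ | Block of $u_p$ | Order | Bound on $\ell$ |
|---|---|---|---|
| empty | cost pulse $\gamma_t-\bar\gamma_t$ | $0$ | $(\gamma_{\max}+M)\tau^2/2$ |
| $I_t$ | pulses $\bar\gamma_t,\beta_t$ | $1$ | $2(\gamma_{\max}+\beta_{\max})\tau$ |
| $[p\tau,1]$ | empty | $0$ | $(\gamma_{\max}+\beta_{\max})\tau/2$ |

The first two rows occur $p$ times and the last occurs once. Since $\tau\le1/p$,

$$\sum_i\ell_i^{k_i+1}\le\frac{4(1+\gamma_{\max}+\beta_{\max})^2+M}{p}.$$

Apply Proposition C.1 with $\bar\Gamma=3\gamma_{\max}$. The exponential factor is $e^{576d^2\gamma_{\max}^2}$, and the remaining polynomial in $\gamma_{\max}$ is at most $Ke^{d^2\gamma_{\max}^2}$. ∎

### 2. Proof of Theorem III.1(b)

On $I_t=[\alpha,\alpha']$, use a mixer pulse of angle $\bar\beta(s_t)-\bar\beta(\alpha)$, then a cost pulse of angle $\gamma_t$, then a mixer pulse of angle $\bar\beta(\alpha')-\bar\beta(s_t)$.

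The degree-one signature coefficients agree with those of $u$ on $I_t$. They determine the coefficients of $\mathsf{xx}$ and $\mathsf{yy}$, and the sum of the coefficients of $\mathsf{xy}$ and $\mathsf{yx}$. The coefficient of $\mathsf{xy}$ also agrees, because

$$\int_{I_t}\gamma(s)\big(\bar\beta(s)-\bar\beta(\alpha)\big)\,ds=\gamma_t\big(\bar\beta(s_t)-\bar\beta(\alpha)\big).$$

The blocks therefore agree to order $2$, with $\ell_t\le2T/p$ and $\bar\Gamma=\Gamma$.

The very first mixer pulse acts on $|+\rangle^{\otimes n}$ as a phase. Dropping it and merging adjacent mixer pulses gives the stated $p$-layer circuit. Proposition C.1 yields

$$\delta_n(u,u_p)\le\sqrt6\,e^{64d^2\Gamma^2}(20d\Gamma+\sqrt8)^4\,\frac{(4dT)^3}{p^2}\le Ke^{65d^2\Gamma^2}\frac{T^3}{p^2}.\qquad∎$$

### 3. Proof of Theorem III.1(c)

Set $N=\lfloor\sqrt p\rfloor$ and $k=\lfloor\log p/(2\log A)\rfloor$. Cut $u$ into $N$ blocks of length $T/N$ and apply Lemma D.1 to each. This uses at most $NA^k\le p$ pulses, with $\bar\Gamma=2\Gamma$ and $\ell_i\le3T/N$.

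Put $\Xi=40d\Gamma+\sqrt{2k+4}$. Proposition C.1 gives

$$\delta_n(u,u_p)\le e^{256d^2\Gamma^2}\,\sqrt6\,N\,\Xi\left(\frac{6dT\,\Xi}{N}\right)^{k+1}.$$

We have $\Gamma\le T\le p^{1/8}$. For $p\ge K$ it follows that

$$\Xi\le41d\,p^{1/8},\qquad\sqrt6\,N\Xi\le p,\qquad\frac{6dT\,\Xi}{N}\le p^{-1/5},\qquad k\ge9.$$

Therefore

$$\delta_n(u,u_p)\le e^{256d^2\Gamma^2}p^{-(k+1)/10}\le\exp\Big(256d^2\Gamma^2-\frac{\log^2p}{20\log A}\Big).\qquad∎$$

### 4. Proof of Proposition III.2

The variance of $C(z)$ is the mean quantum variance plus the disorder variance of $\langle C\rangle_u$. By Lemma B.2, Proposition B.1 applies to $W=C$ with $r=1$, $a=2\sqrt3\,d$ and $L_0=0$. We apply it to reversed schedules.

**Quantum variance.** Write $|+\rangle$ for $|+\rangle^{\otimes n}$. Since $1-|+\rangle\langle+|\le\sum_j(1-X_j)/2$,

$$\langle C^2\rangle_u-\langle C\rangle_u^2=\big\|(1-|+\rangle\langle+|)\,U^\dagger CU|+\rangle\big\|^2\le\frac14\sum_j\big\|[X_j,U^\dagger CU]|+\rangle\big\|^2.$$

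Proposition B.1 with $L=4\Gamma$ bounds the mean of each summand by $K(1+\Gamma)^4e^{96d^2\Gamma^2}$.

**Disorder variance.** Let $\psi(t)=U(t,0)|+\rangle$. Duhamel's formula gives

$$\partial_{J_e}\langle C\rangle_u=\langle Z_e\rangle_u+i\int_0^1\gamma(t)\,\big\langle\psi(t),[Z_e,U(1,t)^\dagger C\,U(1,t)]\psi(t)\big\rangle\,dt.$$

Proposition B.1 with $O=Z_e/|e|$ and $L\le5\Gamma$ shows that

$$\|\partial_{J_e}\langle C\rangle_u\|_{L^2}\le K(1+\Gamma)^3e^{56d^2\Gamma^2}.$$

By (1), $\sum_es_e^2\le n$. The Gaussian Poincaré inequality then gives

$$\operatorname{Var}\langle C\rangle_u\le\sum_es_e^2\,\mathbb E\big|\partial_{J_e}\langle C\rangle_u\big|^2\le Kn(1+\Gamma)^6e^{112d^2\Gamma^2}.$$

Add the two contributions, absorb the polynomial factors into $Ke^{d^2\Gamma^2}$, and divide by $n^2$. ∎
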